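\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\rest}{{\restriction}}

\begin{document}
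\title{\normalsize\bfseries GUESSING MODELS AND COVERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what is needed to force the Proper Forcing Axiom ($\PFA$) or the global form (T$^*$) of Trang's guessing model theory. Suppose that $\GCH$ holds, that $\kappa$ is inaccessible, and that a $\kappa^+$-cc poset forces $\PFA+\kappa=\omega_2$, or forces (T$^*$)${}+\kappa=\omega_3$. We show that $\kappa$ is strongly compact in an intermediate model. For ground models of $\GCH$, this removes the approximation hypothesis from the lower bound of Viale and Wei\ss. The main theorem makes no reference to forcing. It says that, under the super tree property, the sets approximated by a suitable covering inner model form a model of $\ZFC$.
\end{abstract}

Let $\mu$ be a regular uncountable cardinal and let $Z\prec H_\theta$. The hull $Z$ is \emph{$\mu$-guessing} if the following holds whenever $d$ is a subset of an element of $Z$: if $d\cap c\in Z$ for every $c\in Z$ of size less than $\mu$, then $d\cap Z=e\cap Z$ for some $e\in Z$. We are concerned with two theories.
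\begin{itemize}
\item The Proper Forcing Axiom ($\PFA$).
\item (T$^*$): for all sufficiently large regular $\theta$, there are stationarily many $\omega_2$-guessing $Z\prec H_\theta$ with $|Z|=\aleph_2$, $\omega_2\subseteq Z$ and $Z^\omega\subseteq Z$.
\end{itemize}
The second is the global form of the theory (T) of Trang \cite{Trang}, and it holds in the model built there from a supercompact cardinal. Both theories imply Wei\ss's super tree property $\ITP(\kappa)$, at $\kappa=\omega_2$ and $\kappa=\omega_3$ respectively.

There are two approaches to their strength. The first is the core model induction. It gives a model of ``$\mathsf{AD}_{\mathbb R}+\Theta$ is regular'' from either theory \cite{Trang}, and Sargsyan and Trang \cite{LSA} later reached the Largest Suslin Axiom. These arguments use only failures of square. Blue, Larson and Sargsyan \cite{BLS} have shown that the failure of square everywhere is weaker than a Woodin limit of Woodin cardinals, so failures of square cannot yield a supercompact cardinal.

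The second approach asks what a model must contain if $\PFA$ can be forced over it. Neeman \cite{Neeman} treated proper forcing over ground models with certain fine structural properties. Viale and Wei\ss\ \cite{VW} proved that if $\PFA$ holds, $\kappa=\omega_2$ is inaccessible in an inner model $M$, and $M$ has the $\kappa$-covering and $\kappa$-approximation properties of Hamkins \cite{Hamkins}, then $\kappa$ is strongly compact in $M$. If in addition $V$ is a proper forcing extension of $M$, they get supercompactness. The usual iterations have the approximation property. A general $\kappa$-cc poset need not have it, and without it $\kappa$ need not even be weakly compact in $M$ (Remark \ref{kunen}).

We show that a strongly compact cardinal is still there, in a larger inner model. Call a set \emph{small} if it has size less than $\kappa$. For an inner model $M$ of $\ZFC$, let
\[
\A=\{A\subseteq M \mid A\cap x\in M\text{ for every small }x\in M\}.
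\]
Thus $M$ has the $\kappa$-approximation property just in case $\A=M$. Our covering hypothesis is:
\begin{center}
(C): every subset of $M$ of size at most $\kappa$ is contained in some $X\in M$ with $|X|^M\le\kappa$.
\end{center}

\begin{theorem}\label{main}
Let $\kappa$ be a regular uncountable cardinal such that $\ITP(\kappa)$ holds. Let $M$ be an inner model of $\ZFC$ satisfying {\rm(C)}. Suppose that, in $M$, $\kappa$ is inaccessible and $2^\alpha=\alpha^+$ for club many $\alpha<\kappa$. Then there is an inner model $N\supseteq M$ of $\ZFC$ such that
\begin{enumerate}[(1)]
\item the subsets of $M$ that belong to $N$ are exactly the members of $\A$;
\item $M$ and $N$ have the same small sets of ordinals;
\item $\kappa$ is strongly compact in $N$.
\end{enumerate}
\end{theorem}

The consequence for forcing is the following. No assumption is made on the shape of the poset. In particular it need not be an iteration, and it need not be proper or semiproper.

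\begin{theorem}\label{forcing}
Let $M\vDash\ZFC+\GCH$, let $\kappa$ be inaccessible in $M$, and let $G\subseteq\mathbb P$ be $M$-generic. Suppose one of the following holds.
\begin{enumerate}[(1)]
\item $\mathbb P$ is $\kappa^+$-cc and $M[G]\vDash\PFA+\kappa=\omega_2$.
\item $\mathbb P$ is $\kappa^+$-cc and $M[G]\vDash{\rm(T^*)}+\kappa=\omega_3$.
\item $\mathbb P$ is $\lambda$-cc for some $\lambda<\kappa^{+\kappa}$, every regular cardinal ${\ge}\,\kappa$ of $M$ is regular in $M[G]$, and $M[G]$ satisfies Martin's Maximum $(\MM)$ and $\kappa=\omega_2$.
\end{enumerate}
Then $\kappa$ is strongly compact in a generic extension $N$ of $M$ such that $N\subseteq M[G]$ and $N$ has no new sequences of ordinals of length less than $\kappa$.
\end{theorem}

These results fall short of computing the consistency strength of $\PFA$ or (T$^*$). They assume that a covering inner model exists, and they give strong compactness rather than supercompactness.

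Apart from \cite{VW}, the closest earlier result is due to Goldberg \cite[Theorem 4.5]{Goldberg}: if $\kappa$ is strongly compact in $V$, then every inner model with the $\kappa$-covering property has a least extension with the $\kappa$-approximation property. His argument also uses fine ultrafilters to build the extension. When $\kappa$ is $\omega_2$ or $\omega_3$, it is essential that the extension not acquire too many small sets. Here lies the difficulty: a countable sequence of members of $\A$ can code any real, so there is no evident reason why $\A$ should be closed even under recursions of length $\omega$. The relation between failures of approximation in $\kappa$-cc extensions and $\kappa$-Suslin trees is studied in \cite{Usuba} and \cite[Section 7]{LS}.

The paper is organized as follows. Section \ref{basic} collects basic facts. In Section \ref{bottom} we show that a single member of $\A$ enumerates $\A\cap\wp(\kappa)$. This is the only use of ineffability and of $\GCH$. In Section \ref{model} we extend this to all cardinals and construct $N$. Section \ref{apps} contains the proof of Theorem \ref{forcing}.

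\section{BASIC FACTS ABOUT LISTS AND APPROXIMATED SETS}\label{basic}

We recall the principles of \cite{Weiss}. A \emph{list} on a set $S$ is a sequence $\langle d_a\mid a\in\wp_\kappa(S)\rangle$ with $d_a\subseteq a$. It is \emph{thin} if, for club many $c\in\wp_\kappa(S)$, the set $\{d_a\cap c\mid c\subseteq a\}$ is small. A set $d\subseteq S$ is a \emph{cofinal branch} if for every small $c\subseteq S$ there is $a\supseteq c$ with $d\cap c=d_a\cap c$. It is an \emph{ineffable branch} if $d\cap a=d_a$ for stationarily many $a$. Ineffable branches are cofinal.

The principle $\TP(\kappa)$ says that every thin list has a cofinal branch, and $\ITP(\kappa)$ says that every thin list has an ineffable branch. We write $\ITP(\kappa,\kappa^+)$ for the restriction of the latter to lists on $\kappa^+$.

\begin{lemma}\label{guess}
$\PFA$ implies $\ITP(\omega_2)$, and {\rm(T$^*$)} implies $\ITP(\omega_3)$.
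\end{lemma}
\begin{proof}
The first assertion is proved in \cite{VW}, and the second follows by an argument from the same paper. Given a thin list on $S$, take an $\omega_2$-guessing $Z\prec H_\theta$ of size $\aleph_2$ with $\omega_2\subseteq Z$ and with the list in $Z$. Every $b\in Z$ of size at most $\aleph_1$ has $b\cap S\subseteq c$ for some $c\in Z\cap\wp_{\omega_3}(S)$ on which the list has at most $\aleph_2$ traces. Then $c\subseteq Z$ and all these traces belong to $Z$, so $d_{Z\cap S}\cap b\in Z$. Hence there is $d\subseteq S$ in $Z$ with $d\cap Z=d_{Z\cap S}$. The set $\{a\mid d\cap a=d_a\}$ belongs to $Z$ and has $Z\cap S$ as an element, so it is stationary.
\end{proof}

\emph{From now until the end of Section \ref{model}, $\kappa$ is regular and uncountable, $M$ is an inner model of $\ZFC$ satisfying {\rm(C)}, and $\kappa$ is inaccessible in $M$.}

By (C), $(\kappa^+)^M=\kappa^+$. By (C) and the regularity of $\kappa$, every small subset of $M$ is contained in a small element of $M$. If $x\in M$ is small, then so is $\wp(x)^M$. We use these facts without comment.

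\begin{lemma}[{cf.\ \cite{VW}}]\label{thin}
Suppose $S\in M$ and $d_a=z_a\cap a$ for $a\in\wp_\kappa(S)$, where each $z_a$ belongs to $M$. Then this list is thin, and each of its cofinal branches belongs to $\A$.
\end{lemma}
\begin{proof}
Given a small $c\subseteq S$, choose a small $x\in M$ containing $c$. For $a\supseteq c$, the trace $d_a\cap c$ is determined by $z_a\cap x\in\wp(x)^M$. So the list is thin. If $d$ is a cofinal branch and $x\in M$ is a small subset of $S$, then $d\cap x=z_a\cap x\in M$ for some $a\supseteq x$.
\end{proof}

\begin{lemma}\label{fo}
\begin{enumerate}[(a)]
\item Let $w\in M$ and let $A_1,\dots,A_n\in\A$ be relations on $w$. Every relation that is first order definable with parameters over $(w,\in,A_1,\dots,A_n)$ belongs to $\A$.
\item If an increasing sequence of members of $\A$ has length of cofinality at least $\kappa$, then its union belongs to $\A$.
\end{enumerate}
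\end{lemma}
\begin{proof}
(a) The class $\A$ contains $M$ and is closed under finite unions, intersections and differences. It is closed under preimages by functions $g\in M$, because $g^{-1}[A]\cap x$ is computed from $g$, $x$ and $A\cap g[x]$.

It remains to treat projections. Let $A\subseteq u\times w$ be in $\A$ and let $x\in M$ be small. For each $s\in x\cap\mathrm{dom}(A)$ choose $t$ with $(s,t)\in A$, and cover the chosen points by a small $y\in M$. Then $\mathrm{dom}(A)\cap x=\mathrm{dom}(A\cap(x\times y))\in M$.

(b) The traces of the sequence on any small set are eventually constant.
\end{proof}

When we call a set \emph{definable from} finitely many members of $\A$, we mean definable as in (a), over a sufficiently large rank initial segment of $M$.

\begin{definition}
Let $I,u\in M$. The \emph{sections} of a set $A\subseteq I\times u$ are the sets $A_i=\{t\mid(i,t)\in A\}$ for $i\in I$. A family $\B\subseteq\wp(u)$ is \emph{indexed} if there is such an $A$ in $\A$ whose sections include all members of $\B$.
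\end{definition}

Sections of members of $\A$ belong to $\A$. The set $A$ may have sections outside $\B$, and we do not require $\{i\mid A_i\in\B\}$ to be in $\A$. If $\B$ is small and indexed, then by covering we may take $I$ to be small.

\section{THE APPROXIMATED SUBSETS OF $\kappa$}\label{bottom}

\begin{theorem}\label{local}
Assume $\ITP(\kappa,\kappa^+)$, and suppose $M\vDash 2^\alpha=\alpha^+$ for club many $\alpha<\kappa$. Then $\A\cap\wp(\kappa)$ is indexed.
\end{theorem}
\begin{proof}
Let $C\subseteq\kappa$ be a club of infinite cardinals of $M$ at which $\GCH$ holds in $M$. For $\alpha\in C$ fix a surjection $e^\alpha:(\alpha^+)^M\to\wp(\alpha)^M$ in $M$. Fix in $M$ a sequence of surjections $f_\xi:\kappa\to\xi$ for $0<\xi<\kappa^+$. For $\alpha\in C$ put $h_\alpha(0)=0$ and $h_\alpha(\xi)=\ot(f_\xi[\alpha])$. Then $h_\alpha:\kappa^+\to(\alpha^+)^M$ belongs to $M$, and so does
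\[
D^\alpha=\{(\xi,\beta)\in\kappa^+\times\alpha\mid\beta\in e^\alpha(h_\alpha(\xi))\}.
\]

Fix a bijection $p:\kappa^+\to2\times\kappa^+\times\kappa^+$ in $M$. The sets $a\in\wp_\kappa(\kappa^+)$ with the following properties contain a club:
\begin{itemize}
\item $\alpha_a=a\cap\kappa$ belongs to $C$;
\item $a\cap\xi=f_\xi[\alpha_a]$ for every nonzero $\xi\in a$;
\item $p[a]=2\times a\times a$.
\end{itemize}
For such $a$, the restriction of $h_{\alpha_a}$ to $a$ is the transitive collapse of $a$. Hence
\[
\alpha_a\le\ot(a)\le(\alpha_a^+)^M.
\]
If $\ot(a)<(\alpha_a^+)^M$, let $w_a\in M$ be a strict wellordering of $\alpha_a$ of type $\ot(a)$. Otherwise let $w_a=\emptyset$. Set
\[
z_a=p^{-1}\big[(\{0\}\times D^{\alpha_a})\cup(\{1\}\times w_a)\big]\in M,
\]
and set $z_a=\emptyset$ for all other $a$.

By Lemma \ref{thin}, the list $\langle z_a\cap a\rangle$ has an ineffable branch, and this branch is in $\A$. Decoding it, we get $E\subseteq\kappa^+\times\kappa$ and $W\subseteq\kappa\times\kappa$ in $\A$, and a stationary set $S$ of sets $a$ as above, such that
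\begin{equation}\label{agree}
E\cap(a\times a)=D^{\alpha_a}\cap(a\times a)\quad\text{and}\quad W\cap(a\times a)=w_a\qquad\text{for all }a\in S.
\end{equation}

We claim that $W=\emptyset$. If not, then for every $a\in S$ containing both coordinates of a fixed pair in $W$, the relation $W$ wellorders $\alpha_a$ in type $\ot(a)$. Every countable subset of $\kappa$ is contained in such an $a$, so $W$ wellorders $\kappa$. Let $g:(\kappa,W)\to(\xi,<)$ be an isomorphism, where $\xi<\kappa^+$. As $S$ is stationary, there is such an $a\in S$ with $\xi\in a$ and $g[\alpha_a]=a\cap\xi$. Then
\[
\ot(a)=\ot(\alpha_a,w_a)=\ot(a\cap\xi)<\ot(a),
\]
which is absurd.

So for every $a\in S$ we have $w_a=\emptyset$, and $h_{\alpha_a}$ maps $a$ onto $(\alpha_a^+)^M$. Now let $A\in\A\cap\wp(\kappa)$. For $a\in S$ we have $A\cap\alpha_a\in M$. By (\ref{agree}) there is therefore $\xi_a\in a$ with
\[
A\cap\alpha_a=e^{\alpha_a}(h_{\alpha_a}(\xi_a))=E_{\xi_a}\cap\alpha_a.
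\]
By Fodor's lemma, $\xi_a$ has a constant value $\xi$ on a stationary subset of $S$. Then $A=E_\xi$. Thus $E$ indexes $\A\cap\wp(\kappa)$.
\end{proof}

\section{THE INNER MODEL}\label{model}

In this section we prove the following theorem. Together with Theorem \ref{local}, it gives Theorem \ref{main}.

\begin{theorem}\label{global}
Assume $\TP(\kappa)$, and suppose that $\A\cap\wp(\kappa)$ is indexed. Then there is an inner model $N\supseteq M$ of $\ZFC$ satisfying {\rm(1)--(3)} of Theorem \ref{main}.
\end{theorem}

We assume the hypotheses of Theorem \ref{global} throughout the section.

\subsection{SMALL FAMILIES}

\begin{lemma}\label{small}
For every $u\in M$, every small family $\B\subseteq\A\cap\wp(u)$ is indexed.
\end{lemma}
\begin{proof}
We may assume $\B\neq\emptyset$. For a small $x\subseteq u$ in $M$, let $\nu(x)$ be the least $M$-cardinality of a set in $M$ that contains $\{B\cap x\mid B\in\B\}$. The set $\wp(x)^M$ is one such set, so $\nu(x)<\kappa$.

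We first show that the cardinals $\nu(x)$ are bounded below $\kappa$. Otherwise choose $x_\eta$ with $\nu(x_\eta)\ge\eta$ for each $\eta<\kappa$. By (C) there is $X\in M$ of $M$-cardinality at most $\kappa$ that contains all the $x_\eta$ as subsets. An injection of $X$ into $\kappa$ in $M$ shows that $\A\cap\wp(X)$ is indexed. So the small family $\{B\cap X\mid B\in\B\}$ is indexed by some $A\subseteq I\times X$ with $I$ small. For each $\eta$, the set $A\cap(I\times x_\eta)$ is in $M$, and its sections include all $B\cap x_\eta$ with $B\in\B$. Thus $\nu(x_\eta)\le|I|^M$ for all $\eta<\kappa$, a contradiction.

Let $\nu<\kappa$ be a bound. For $a\in\wp_\kappa(\nu\times u)$, choose a small $x_a\subseteq u$ in $M$ with $a\subseteq\nu\times x_a$. Then choose $z_a\subseteq\nu\times x_a$ in $M$ whose sections include all $B\cap x_a$ with $B\in\B$. By Lemma \ref{thin} and $\TP(\kappa)$, the list $\langle z_a\cap a\rangle$ has a cofinal branch $A\in\A$.

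Suppose some $B\in\B$ is not a section of $A$. For each $i<\nu$ pick $t_i\in B\mathbin{\triangle}A_i$, and let $y=\{t_i\mid i<\nu\}$. There is $a\supseteq\nu\times y$ such that $A$ and $z_a$ agree on $\nu\times y$. Choose $i<\nu$ with $(z_a)_i=B\cap x_a$. Since $y\subseteq x_a$, we get $A_i\cap y=B\cap y$. This contradicts the choice of $t_i$.
\end{proof}

This lemma lets us pass limit stages of small cofinality in a recursion. For $X\subseteq\xi\times u$ and $\eta\le\xi$, write $X\rest\eta=X\cap(\eta\times u)$.

\begin{lemma}\label{rec}
Let $w\in M$ be transitive, with $\xi,u,\xi\times u\in w$, and let $A\in\A$ be a relation on $w$. Suppose that $X\subseteq\xi\times u$ and that, for some formula $\varphi$ with parameters from $w$ and all $\eta<\xi$,
\[
X_\eta=\{t\in u\mid(w,\in,A,X\rest\eta)\vDash\varphi[\eta,t]\}.
\]
Then $X\in\A$.
\end{lemma}
\begin{proof}
We show by induction on $\eta\le\xi$ that $X\rest\eta\in\A$. Lemma \ref{fo} handles successors and limits of cofinality at least $\kappa$.

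Suppose $\eta$ is a limit of cofinality less than $\kappa$. By Lemma \ref{small} there is $Y\subseteq I\times(\eta\times u)$ in $\A$ such that $X\rest\zeta$ is a section of $Y$ for cofinally many $\zeta<\eta$. Let $J$ be the set of $(i,\zeta)\in I\times\eta$ such that for all $\zeta'<\zeta$,
\[
(Y_i)_{\zeta'}=\{t\in u\mid(w,\in,A,Y_i\rest\zeta')\vDash\varphi[\zeta',t]\}.
\]
Since $\varphi$ is a fixed formula, $J$ is definable from $A$ and $Y$. The recursion has only one solution, so $Y_i\rest\zeta=X\rest\zeta$ for all $(i,\zeta)\in J$. Hence $X\rest\eta=\bigcup_{(i,\zeta)\in J}Y_i\rest\zeta$. This set is definable from $A$ and $Y$, so it is in $\A$.
\end{proof}

A \emph{code} is a pair $(u,E)$ where $u\in M$ and $E\in\A$ is a wellfounded relation on $u$. We do not require $E$ to be extensional. Define $\pi_E(t)=\{\pi_E(s)\mid s\mathrel{E}t\}$. Let $\rho_E(t)$ be the rank of $t$ in $E$, which is also the rank of the set $\pi_E(t)$.

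\begin{lemma}\label{codes}
If $(u,E)$ is a code, then $\rho_E$ and the relations $\{(s,t)\mid\pi_E(s)=\pi_E(t)\}$ and $\{(s,t)\mid\pi_E(s)\in\pi_E(t)\}$ belong to $\A$.
\end{lemma}
\begin{proof}
Let $\xi$ exceed all values of $\rho_E$. For $\eta<\xi$, let $X_\eta$ be the set of $(s,t)$ such that $\pi_E(s)=\pi_E(t)$ and this set has rank at most $\eta$. Then $(s,t)\in X_\eta$ if and only if every $E$-predecessor of $s$ is related by $\bigcup_{\zeta<\eta}X_\zeta$ to an $E$-predecessor of $t$, and conversely. By Lemma \ref{rec}, $X\in\A$. The three objects in the statement are definable from $X$ and $E$. For instance, $\rho_E(t)$ is the least $\eta$ with $(t,t)\in X_\eta$.
\end{proof}

\subsection{ULTRAFILTERS AND POWER SETS}

Fix a cardinal $\lambda\ge\kappa$ and let $K=\wp_\kappa(\lambda)^M$. For $\xi<\lambda$ let $K_\xi=\{x\in K\mid\xi\in x\}$.

\begin{lemma}\label{uf}
There is an ultrafilter $\U$ on the Boolean algebra $\A\cap\wp(K)$ such that
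\begin{enumerate}[(a)]
\item $K_\xi\in\U$ for all $\xi<\lambda$;
\item every small subfamily of $\U$ has a common point;
\item if $I\in M$ and $A\subseteq I\times K$ is in $\A$, then $\{i\in I\mid A_i\in\U\}\in\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\A\cap\wp(K)$. For $a\in\wp_\kappa(S)$ choose $x_a\in K$ containing every $\xi$ with $K_\xi\in a$, and put $d_a=\{B\in a\mid x_a\in B\}$.

This list is thin. Indeed, let $c\subseteq S$ be small. By Lemma \ref{small}, $c$ is indexed by some $A\subseteq I\times K$ with $I$ small. For $a\supseteq c$, the trace $d_a\cap c$ is determined by $\{i\in I\mid x_a\in A_i\}$, and this is an element of the small set $\wp(I)^M$.

Let $\U$ be a cofinal branch. For every small $c\subseteq S$ there is $x\in K$ such that $\U\cap c=\{B\in c\mid x\in B\}$ and $x$ lies in every $K_\xi$ that belongs to $c$. It follows that $\U$ is an ultrafilter satisfying (a) and (b). For (c), let $J\subseteq I$ be a small element of $M$, and choose such an $x$ for $c=\{A_i\mid i\in J\}$. Then
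\[
\{i\in J\mid A_i\in\U\}=\{i\in J\mid(i,x)\in A\}\in M.\qedhere
\]
\end{proof}

\begin{lemma}\label{power}
For every $u\in M$, the family $\A\cap\wp(u)$ is indexed.
\end{lemma}
\begin{proof}
As $\lambda$ was arbitrary, it is enough to treat $u=\lambda$. Fix $\U$ as in Lemma \ref{uf} and a strict wellordering $<_0$ of $K$ in $M$. If $B\in\A\cap\wp(\lambda)$ and $x\in K$, then $B\cap x\in K$. For $B,B'\in\A\cap\wp(\lambda)$ put
\[
B\prec B'\iff\{x\in K\mid B\cap x<_0B'\cap x\}\in\U.
\]
The set on the right is in $\A$ by Lemma \ref{fo}. The relation $\prec$ is a linear order by Lemma \ref{uf}(a), and it is a wellorder by (b). By (c), if $A\subseteq I\times\lambda$ is in $\A$, then
\begin{equation}\label{amenable}
\{(i,k)\in I\times I\mid A_i\prec A_k\}\in\A.
\end{equation}

Let $\langle B_\eta\mid\eta<\xi\rangle$ enumerate $\A\cap\wp(\lambda)$ in $\prec$-increasing order, and let $R=\{(\eta,t)\mid t\in B_\eta\}$. We show by induction on $\eta\le\xi$ that $R\rest\eta\in\A$. By Lemma \ref{fo}, only limits $\eta$ of cofinality less than $\kappa$ need an argument.

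Apply Lemma \ref{small} to the sets $R\rest\zeta$, for $\zeta$ in a small cofinal subset of $\eta$. After regrouping coordinates, we obtain $A\subseteq I\times\lambda$ in $\A$ whose sections include all $B_\zeta$ with $\zeta<\eta$. Let $E$ be the relation in (\ref{amenable}). Then $(I,E)$ is a code, and $\rho_E(i)$ is the order type of the set of sections of $A$ that precede $A_i$. So for $\zeta<\eta$ we have $\rho_E(i)=\zeta$ if and only if $A_i=B_\zeta$. Therefore
\[
R\rest\eta=\{(\zeta,t)\mid\zeta<\eta\text{ and }\exists i\in I\,(\rho_E(i)=\zeta\wedge t\in A_i)\},
\]
which is in $\A$ by Lemmas \ref{codes} and \ref{fo}.
\end{proof}

\subsection{PROOF OF THEOREM \ref{global}}

For a code $(u,E)$, let $T_E$ be the range of $\pi_E$. This is a transitive set. Define
\[
N=\bigcup\{T_E\mid(u,E)\text{ is a code}\}.
\]
Then $N$ is transitive. It contains $M$, since $(v,\in)$ is a code for every transitive $v\in M$.

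\begin{lemma}\label{closure}
\begin{enumerate}[(a)]
\item If $(u,E)$ is a code and $B\in\A\cap\wp(u)$, then $\pi_E[B]\in N$. In particular $T_E\in N$.
\item Every subset of $T_E$ definable with parameters over $(T_E,\in)$ belongs to $N$.
\item Every set $Y\subseteq N$ is contained in some $T_E$.
\item A subset of $M$ belongs to $N$ if and only if it belongs to $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Add to the code a new top point whose predecessors are the elements of $B$.

(b) The preimage of such a set under $\pi_E$ is in $\A$ by Lemmas \ref{codes} and \ref{fo}. Now apply (a).

(c) We can transport codes along injections in $M$ and add isolated points to them. So there is an infinite cardinal $\gamma$ such that each element of $Y$ belongs to $T_F$ for some code $(\gamma,F)$. By Lemma \ref{power}, choose $A\subseteq I\times(\gamma\times\gamma)$ indexing $\A\cap\wp(\gamma\times\gamma)$, and $A'$ indexing $\A\cap\wp(\gamma\times\gamma^+)$.

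Let $J$ be the set of $i\in I$ such that some section of $A'$ is a function $r:\gamma\to\gamma^+$ with $r(s)<r(t)$ for all $(s,t)\in A_i$. This set is definable from $A$ and $A'$. By Lemma \ref{codes}, it is exactly the set of $i$ for which $A_i$ is wellfounded. Define $E$ on $I\times\gamma$ by
\[
(i,s)\mathrel{E}(k,t)\iff i=k\in J\text{ and }(s,t)\in A_i.
\]
Then $(I\times\gamma,E)$ is a code and $Y\subseteq T_E$.

(d) Let $B\subseteq v$, where $v\in M$ is transitive. If $B\in\A$, apply (a) to the code $(v,\in)$. Conversely, suppose $B=\pi_E(t)$ for a code $(u,E)$. Apply Lemma \ref{codes} to the disjoint sum of $(u,E)$ and $(v,\in)$. It shows that $\{s\in v\mid s\in\pi_E(t)\}=B$ belongs to $\A$.
\end{proof}

A transitive class is an inner model of $\ZF$ if it is closed under the G\"odel operations and each of its subsets is contained in one of its elements \cite[Theorem 13.9]{Jech}. The second condition holds for $N$ by (a) and (c). By (b) and (c), $N$ is closed under unordered pairs. It follows that the value of a G\"odel operation at $a,b\in N$ is a subset of $N$. This value is contained in some $T_E$ that has $a$ and $b$ as elements, and it is definable over $T_E$, so it belongs to $N$. Thus $N\vDash\ZF$.

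By (d), every code $(u,E)$ belongs to $N$, and hence so does $\pi_E$. As $u$ can be wellordered in $M$, the set $T_E$ can be wellordered in $N$. Every element of $N$ is a subset of some $T_E$, so $N\vDash\ZFC$.

Clause (1) of Theorem \ref{main} is Lemma \ref{closure}(d). A small member of $\A$ is contained in a small element of $M$, and so belongs to $M$. This gives (2).

For (3), let $\lambda\ge\kappa$ be a cardinal and let $K$ and $\U$ be as in Lemma \ref{uf}. By (1) and (2), $K=\wp_\kappa(\lambda)^N$ and $\A\cap\wp(K)=\wp(K)^N$. By Lemma \ref{power}, some $A\subseteq I\times K$ in $\A$ indexes $\wp(K)^N$. By Lemma \ref{uf}(c), the set $J=\{i\in I\mid A_i\in\U\}$ is in $\A$. So $A,J\in N$, and
\[
\U=\{A_i\mid i\in J\}\in N.
\]
By Lemma \ref{uf}(a) and (b), $\U$ is a fine $\kappa$-complete ultrafilter on $\wp_\kappa(\lambda)$ in $N$. Since $\lambda$ can be arbitrarily large, $\kappa$ is strongly compact in $N$. This completes the proofs of Theorems \ref{global} and \ref{main}. \qed

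\section{FORCING $\PFA$ AND (T$^*$)}\label{apps}

\begin{proof}[Proof of Theorem \ref{forcing}]
Work in $V=M[G]$. In each case $\ITP(\kappa)$ holds by Lemma \ref{guess}. Every model of $\ZFC$ between $M$ and $M[G]$ is a generic extension of $M$ \cite[Lemma 15.43]{Jech}. So by Theorem \ref{main} it suffices to verify (C). In cases (1) and (2), this is the usual covering consequence of the $\kappa^+$-cc.

Consider case (3). We first show that every small set $X$ of ordinals is covered by a small element of $M$, using Solovay's method of stationary partitions. Take a regular $\theta>\max(\kappa,|\mathbb P|^M)$ with $X\subseteq\theta$. In $M$, partition the ordinals of countable cofinality below $\theta$ into stationary sets $\langle S_\xi\mid\xi<\theta\rangle$. These sets remain stationary in $V$.

By \cite{FMS}, $\MM$ implies that any $\aleph_1$ stationary subsets of $\theta\cap\mathrm{cof}(\omega)$ reflect simultaneously at a point of cofinality $\omega_1$. Let $\rho$ be such a point for $\{S_\xi\mid\xi\in X\}$. Regular cardinals ${\ge}\,\kappa$ are preserved, so $\mathrm{cf}^M(\rho)<\kappa$. Let $C\in M$ be a small club in $\rho$. Then $\{\xi\mid S_\xi\cap C\ne\emptyset\}$ is a small element of $M$ containing $X$.

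Next we show, by induction on cardinals $\nu\in[\kappa,\kappa^{+\kappa})$, that every $X\subseteq\nu$ of size at most $\kappa$ has a cover in $M$ of size at most $\kappa$. This is trivial for $\nu=\kappa$. If $\nu>\kappa$ is a successor, then $X$ is bounded in $\nu$, and we apply the induction hypothesis through a bijection in $M$.

If $\nu>\kappa$ is a limit cardinal, it has a small cofinal set of cardinals $\nu_i\ge\kappa$. Cover each $X\cap\nu_i$ by some $Y_i\in M$ of size at most $\kappa$. The small family of all $Y_i$ is contained in a small family in $M$, which we may take to consist of sets of size at most $\kappa$. The union of this family covers $X$.

Finally, by the chain condition, every subset of $M$ of size at most $\kappa$ is contained in an element of $M$ of size less than $\kappa^{+\kappa}$. This gives (C).
\end{proof}

\begin{remark}\label{kunen}
It is necessary to pass from $M$ to $N$, even for $\kappa$-cc posets. Start with $\GCH$ and a supercompact $\kappa$, and add a Cohen subset to each inaccessible below $\kappa$ by a reverse Easton iteration. Then $\kappa$ is supercompact after further forcing with $\mathrm{Add}(\kappa,1)$. Kunen \cite{Kunen} factors this last step as a poset adding a $\kappa$-Suslin tree $T$, followed by $T$ itself.

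Let $M$ be the model obtained just before forcing with $T$. Then $M\vDash\GCH$, and $\kappa$ is inaccessible but not weakly compact in $M$. Forcing over $M$ with $T$ and then with Baumgartner's iteration is $\kappa$-cc and yields $\PFA+\kappa=\omega_2$. Using the iteration of \cite{Trang} instead gives the same example for (T$^*$).
\end{remark}

\section{QUESTIONS AND OPEN PROBLEMS}

The cardinal arithmetic of $M$ was used only in Theorem \ref{local}. Covering of sets of size $\kappa$, as opposed to small sets, was used only to get $(\kappa^+)^M=\kappa^+$ and to bound the cardinals $\nu(x)$ in Lemma \ref{small}.

\begin{question}
Does Theorem \ref{main} hold with no assumption on the continuum function of $M$? Does it hold if {\rm(C)} is weakened to the covering of small sets?
\end{question}

\begin{question}
Under the hypotheses of Theorem \ref{forcing}, must there be a model with a supercompact cardinal?
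\end{question}

A positive answer to the last question below would give an outright lower bound for (T$^*$).

\begin{question}
Does {\rm(T$^*$)} imply that there is an inner model of $\GCH$ which satisfies {\rm(C)} for $\kappa=\omega_3$ and in which $\omega_3^V$ is inaccessible?
\end{question}

\end{document}
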